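\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of Tight Size-Degree Bounds for Sums-of-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauria and Nordstr\"om proved that some $4$-CNF formulas in $n$ variables can be
refuted by sums-of-squares (SOS) in degree $d$, yet need $n^{\Omega(d)}$
monomials in refutations of any degree. Their result holds for $d\le n^\delta$,
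for some constant $\delta>0$. We give a short proof that works for every
$\delta<1$ and assumes only the existence of cubic expander graphs. Our formulas
are order encodings of Tseitin constraints in which each local solution is listed
many times. In this encoding a monomial is a box in a grid, and the size bound
follows by counting the grid cells that meet its faces.
\end{abstract}

\section{Introduction}

Let $h_1\ge0,\dots,h_s\ge0$ be polynomial constraints on $n$ Boolean variables.
One can certify that they have no common solution by writing $-1$ as a sum of
terms $q^2$ and $q^2h_j$, since all such terms would be nonnegative at a solution.
This certificate is a \emph{sums-of-squares (SOS) refutation}, a notion going back
to Grigoriev and Vorobjov~\cite{GV01}. A refutation of degree $d$ involves only
$n^{O(d)}$ different monomials, and so it can be sought with a semidefinite
program of that dimension.

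Linear lower bounds on degree were proved for systems of parity constraints by
Grigoriev~\cite{Gri01} and later by Schoenebeck~\cite{Sch08}. Atserias and
Hakoniemi~\cite{AH19} showed that a large enough degree forces large \emph{size},
that is, many monomials, but their trade-off says nothing when $d\le\sqrt n$. Thus
it does not decide whether $n^{\Omega(d)}$ monomials are ever needed. Atserias,
Lauria and Nordstr\"om~\cite{ALN16} showed that they are in resolution, polynomial
calculus and Sherali-Adams, and Lauria and Nordstr\"om~\cite{LN15} did the same
for SOS.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{LN15}.

\begin{theorem}[informal]\label{thm:informal}
Fix $0<\delta<1$. For $1\le d\le n^\delta$ there are $4$-CNF formulas with $O(n)$
variables and $O(n^2)$ clauses whose minimum SOS refutation degree is $\Theta(d)$
and whose minimum SOS refutation size is $n^{\Omega(d)}$.
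\end{theorem}

The formal version, Theorem~\ref{thm:main}, implies all the bounds
of~\cite[Theorem~4.12]{LN15}, including the upper bounds for resolution. It also
allows any $\delta<1$, where~\cite{LN15} has one small constant, and it permits
negated variables in monomials.

\subsection{Techniques}

The proof in~\cite{LN15} carries a degree bound for random $3$-XOR through two SOS
reductions to a clique formula. That formula is then relativized, using selector
variables and a threshold formula, and the result is analyzed with a random
restriction lemma from~\cite{AMO15,ALN16}. We use the following three steps
instead.

\paragraph{(i) Start from Tseitin constraints}
We place contradictory parity constraints on the $k$ vertices of a cubic expander.
These require degree $\Omega(k)$. This step is due to Grigoriev~\cite{Gri01}, and
we include its proof.

\paragraph{(ii) List every local solution $m$ times}
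Each constraint has four solutions. We write them down $m$ times over, obtaining a
list made of $m$ \emph{windows} of length four. The formula says that the vertices
select positions in their lists without disagreeing on any edge. Its variables
mean ``the position of $v$ is greater than $i$.'' This is the \emph{order
encoding} used in SAT solving~\cite{CB94,TTKB09}.

\paragraph{(iii) Count windows}
Each of the $m^k$ ways to choose one window per vertex gives a copy of the Tseitin
constraints, and in each copy some monomial of the refutation must depend on
$\Omega(k)$ vertices. But all that a monomial can say about a position is that it
lies in an interval, and an interval splits at most two windows. So one monomial
serves only a $3^km^{-\Omega(k)}$ fraction of the copies.

\medskip
The plan of hiding many copies of a small hard formula in a large one, so that
monomials shrink on most copies, comes from~\cite{AMO15,ALN16,LN15}. Pairwise
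consistency of local solutions is also used in~\cite{LN15}. The closest argument
that we know is the lifting theorem for resolution of de~Rezende et
al.~\cite[Section~6]{dRFJNP24}, which, like ours, chooses one of $m$ copies
independently in each coordinate. These proofs use selector or pointer variables
alongside data variables, and they assign random bits to the unselected data in
order to remove wide clauses or monomials. What we add is the observation that the
order encoding makes this unnecessary. There is one kind of variable and one kind
of clause, and wide monomials need no separate treatment.

\subsection{Organization of This Paper}

Section~\ref{sec:prelim} fixes the definitions. Step~(i) is carried out in
Section~\ref{sec:degree}, and steps~(ii) and~(iii) in Section~\ref{sec:size}, which
ends with the main theorem. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

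We write $[n]=\{1,\dots,n\}$. A \emph{literal} is a $0/1$-valued variable $z$ or
its negation $\bar z=1-z$. A \emph{clause} is a disjunction of literals, and its
\emph{width} is their number. A \emph{$w$-CNF formula} is a set of clauses of
width at most $w$. A \emph{resolution refutation} derives the empty clause from
the formula, using \emph{weakening} (adding literals to a clause) and the rule
that infers $A\lor B$ from $A\lor z$ and $B\lor\bar z$. Its size is its number of
clauses, and its width is that of its widest clause.

A \emph{monomial} is a product of literals, and a polynomial is a real linear
combination of monomials. Only unnegated variables are allowed in the monomials
of~\cite{LN15}; allowing negations strengthens our lower bound. As in~\cite{LN15},
a clause $C$ is represented by the inequality $h_C\ge0$, where
$h_C=\bigl(\sum_{a\in C}a\bigr)-1$.

\begin{definition}[SOS refutation]\label{def:sos}
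An \emph{SOS refutation} of a CNF formula $F$ is an identity
\begin{equation}\label{eq:sos}
  -1=\sum_j q_j^2\,h_j ,
\end{equation}
valid for all $0/1$ assignments, in which each $q_j$ is a polynomial and each
$h_j$ is either $1$ or $h_C$ for some $C\in F$. Its \emph{degree} is
$\max_j(2\deg q_j+\deg h_j)$, and its \emph{size} is the total number of monomials
in the polynomials $q_j$.
\end{definition}

\begin{remark}
This is the size measure of~\cite{AH19}. The definition in~\cite{LN15} is phrased
in terms of the expanded summands of~\eqref{eq:sos}. That count is at least ours
if it is taken before terms are collected. It cannot be taken after multilinear
cancellation, since every unsatisfiable $4$-CNF formula $F$ would then have a
refutation of size $O(|F|)$. Indeed, let $M_C$ be the monomial indicating that $C$
is false. The function $u=\sum_CM_C-1$ is nonnegative, and $\sqrt u$, like every
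function on the cube, is a multilinear polynomial. Hence
$-1=(\sqrt u)^2+\sum_CM_C^2h_C$ is such a refutation.
\end{remark}

\section{A Degree Lower Bound for Tseitin Constraints}\label{sec:degree}

For a set $A$ of vertices in a graph, the \emph{cut} $\partial A$ is the set of
edges with exactly one end in $A$. Since
$\partial A\sd\partial B=\partial(A\sd B)$, the cuts form a group under symmetric
difference. The one result that we use without proof is the existence of
expanders.

\begin{fact}[see \cite{Bol88}]\label{fact:expander}
There are constants $0<\epsilon\le1$ and $k_0$ such that, for every even
$k\ge k_0$, some $3$-regular graph $G=(V,E)$ on $k$ vertices satisfies
$|\partial A|\ge\epsilon|A|$ whenever $|A|\le k/2$.
\end{fact}

We may take $k_0$ to be even and at least $96/\epsilon$. Fix such a graph, with
$V=[k]$, and put $\ell=\epsilon k/32\ge3$. Then $G$ is connected, and by looking
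at the smaller side of a cut we see that
\begin{equation}\label{eq:cuts}
  \text{every cut with fewer than $8\ell$ edges is $\partial A$ for some $A$ with
  $|A|<k/4$.}
\end{equation}

We work with real functions of $x\in\{\pm1\}^E$. The \emph{characters}
$\chi_S=\prod_{e\in S}x_e$, for $S\subseteq E$, form a basis of these functions,
and the degree of a function is the largest $|S|$ in its expansion. Let
$\sigma_1=-1$ and $\sigma_v=1$ for $v\ne1$, and define
\[
  y_v=\sigma_v\prod_{e\ni v}x_e ,\qquad
  y_A=\prod_{v\in A}y_v=\pm\chi_{\partial A} .
\]
The \emph{Tseitin constraints} are the equations $y_v=1$ for $v\in V$. They are
contradictory, because $y_V=-1$.

Call a function $h$ \emph{locally valid} if, for some edge $uv$, it depends only
on the five edges meeting $u$ or $v$ and is nonnegative wherever $y_u=y_v=1$. The
constant $1$ is an example. The next lemma is the degree lower bound in dual form.
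Its proof is the standard one from~\cite{Gri01,Sch08}.

\begin{lemma}\label{lem:degree}
There is a linear functional $L$ such that $L(1)=1$, and $L(q^2h)\ge0$ whenever
$\deg q<2\ell$ and $h$ is locally valid.
\end{lemma}

\begin{proof}
As $G$ is connected, distinct sets $A$ with $|A|<k/2$ have distinct cuts. So we can
define $L$ by setting $L(y_A)=1$ for these sets and letting $L$ vanish on all the
remaining characters. In particular $L(1)=L(y_\emptyset)=1$. We check two
properties.

\emph{(a) If $\deg f<8\ell$, then $L(fy_v)=L(f)$ for every $v$.}
By linearity we may assume that $f=\chi_S$. If $S$ is not a cut, both sides are $0$.
Otherwise $f=\pm y_A$ with $|A|<k/4$, by~\eqref{eq:cuts}, and
$L(y_{A\sd\{v\}})=1=L(y_A)$.

\emph{(b) If $\deg f<4\ell$, then $L(f^2)\ge0$.}
Group the characters $\chi_S$ of $f$ by the coset of $S$ modulo the cuts. Since
$L$ vanishes on products of characters from different cosets, we may assume that
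only one coset occurs. Let $\chi$ be a character occurring in $f$.
By~\eqref{eq:cuts} we can write $\chi f=\sum_{|A|<k/4}c_Ay_A$, and so
\[
  L(f^2)=L\bigl((\chi f)^2\bigr)=\sum_{A,B}c_Ac_B\,L(y_{A\sd B})
  =\Bigl(\sum_Ac_A\Bigr)^2\ge0 .
\]

Now let $h$ be locally valid at the edge $uv$. The function
$g=h\cdot\frac{1+y_u}{2}\cdot\frac{1+y_v}{2}$ is nonnegative everywhere and depends
on at most five edges, so $\deg\sqrt g\le5<2\ell$. Using (a) twice and then (b),
we get $L(q^2h)=L(q^2g)=L\bigl((q\sqrt g)^2\bigr)\ge0$.
\end{proof}

\section{Size Lower Bounds from the Order Encoding}\label{sec:size}

\subsection{Order Encoding of Tseitin Constraints}

A \emph{local solution} at $v$ is an assignment to the three edges at $v$ that
gives $y_v=1$. There are four of them, and each is determined by its values on any
two of the edges. Let $m$ be a positive integer, and divide $[4m]$ into $m$
\emph{windows} of four consecutive positions. For each $v$, fix a list
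$a_{v,1},\dots,a_{v,4m}$ in which every window contains all four local solutions
at $v$.

\begin{definition}[Order-encoded Tseitin formula]\label{def:formula}
Take variables $z_{v,i}$ for $v\in V$ and $0<i<4m$, together with constants
$z_{v,0}=1$ and $z_{v,4m}=0$. Let $N_{v,i}$, for $i\in[4m]$, be the clause
$\bar z_{v,i-1}\lor z_{v,i}$ with false constants omitted. The formula $T_m(G)$
consists of the clauses
\[
  N_{u,i}\lor N_{v,j}\qquad
  \text{for all $uv\in E$ and $i,j\in[4m]$ such that $a_{u,i}$ and $a_{v,j}$
  disagree on $uv$.}
\]
\end{definition}

We say that $v$ \emph{selects} position $i$ when $N_{v,i}$ is false, that is, when
the sequence $z_{v,0},\dots,z_{v,4m}$ steps from $1$ to $0$ at $i$. Each of the
$3k/2$ edges contributes $8m^2$ clauses. Thus $T_m(G)$ is a $4$-CNF formula with
$12km^2$ clauses and fewer than $4km$ variables. Exhaustive search refutes it.

\begin{proposition}\label{prop:upper}
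The formula $T_m(G)$ has a resolution refutation of width at most $2k$ and size at
most $3(4m)^k$, and an SOS refutation of degree at most $4k+1$.
\end{proposition}

\begin{proof}
Since the Tseitin constraints are contradictory, any choice of one local solution
per vertex disagrees on some edge. So each of the $(4m)^k$ clauses
$N_{1,i_1}\lor\dots\lor N_{k,i_k}$ is a weakening of a clause of $T_m(G)$. Given
clauses $D\lor N_{v,1},\dots,D\lor N_{v,4m}$, we derive $D$ by resolving on
$z_{v,1},\dots,z_{v,4m-1}$ in turn. Doing this for $v=k,\dots,1$ yields the empty
clause in width $2k$. The resolution steps form a binary tree with $(4m)^k$ leaves,
each obtained by one weakening, which gives the size bound.

For SOS, the telescoping sum $\sum_i(z_{v,i-1}-z_{v,i})=1$ can be rewritten as
$\sum_iz_{v,i-1}\bar z_{v,i}=1+\sum_i\bar z_{v,i-1}z_{v,i}$. The product of these
identities over all $v$ has the form $\sum P=1+\sum R$, where the $P$ and $R$ are
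monomials of degree at most $2k$. Each $P$ selects a position at every vertex, so
$P=1$ falsifies some clause $C(P)$ of $T_m(G)$. Hence $P^2h_{C(P)}=-P$, and
$-1=\sum R^2+\sum P^2h_{C(P)}$.
\end{proof}

\subsection{Windows and Size Lower Bounds}

\begin{theorem}\label{thm:lower}
Every SOS refutation of $T_m(G)$ has degree at least $\ell$ and contains at least
$m^\ell/3^k$ distinct monomials.
\end{theorem}

\begin{proof}
Fix a refutation~\eqref{eq:sos}, and let every vertex designate two of its edges.
Consider a choice $t\in[m]^V$ of one window per vertex. For $x\in\{\pm1\}^E$, let
$p_v$ be the position in window $t_v$ whose local solution agrees with $x$ on the
two edges designated by $v$, and set
\[
  z_{v,i}=1 \iff p_v>i .
\]
Then $v$ selects $p_v$ and no other position. This substitution turns any
polynomial $q$ into a function $q|_t$ of~$x$.

If $C$ is a clause for the edge $uv$, then $h_C|_t$ is locally valid. Indeed, it
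depends only on edges at $u$ and $v$. If $y_u(x)=y_v(x)=1$, then the two selected
local solutions are restrictions of $x$, so they agree on $uv$ and $C$ is true.
It follows that
\begin{equation}\label{eq:cover}
  \text{for every $t$, some monomial $M$ of some $q_j$ has $\deg M|_t\ge2\ell$,}
\end{equation}
since otherwise Lemma~\ref{lem:degree} would give
$-1=\sum_jL\bigl((q_j|_t)^2\,h_j|_t\bigr)\ge0$.

Now fix a monomial $M$ and write $M=\prod_vM_v$, where $M_v$ collects the literals
of vertex $v$. Each $M_v|_t$ depends on at most two edges. So if
$\deg M|_t\ge2\ell$, at least $\ell$ of these factors are nonconstant. In
particular $\deg M\ge\ell$, which proves the degree bound.

Every literal of $M_v$ says either $p_v>i$ or $p_v\le i$. Thus $M_v$ says that
$p_v$ lies in a certain interval, possibly empty, that does not depend on $t$. The
factor $M_v|_t$ is constant unless window $t_v$ meets both this interval and its
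complement, and at most two windows do so. Hence the number of $t$ with
$\deg M|_t\ge2\ell$ is at most
\[
  \sum_{r\ge\ell}\binom kr2^r\,m^{k-r}\le3^k\,m^{k-\ell} .
\]
As there are $m^k$ choices of $t$, statement~\eqref{eq:cover} requires at least
$m^\ell/3^k$ distinct monomials.
\end{proof}

\subsection{Statement of Main Result and Discussion of Variants}

It remains to allow values of $k$ that are odd or small.

\begin{theorem}\label{thm:main}
There is a constant $\alpha>0$ such that, for all integers $k\ge1$ and $m\ge2$,
some $4$-CNF formula $F_{m,k}$ with at most $12km^2$ clauses and at most $4km$
variables has the following properties.
\begin{enumerate}
\item It has a resolution refutation of size at most $3(4m)^k$ and width at most
  $2k$, and an SOS refutation of degree at most $4k+1$.
\item Each of its SOS refutations has size at least $m^{\alpha k}/3^k$ and degree
  at least $\alpha k$.
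\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha=1/k_0\le\epsilon/96$. If $k\ge k_0$, take $F_{m,k}=T_m(G)$, where $G$ is
the graph from Fact~\ref{fact:expander} on $2\lfloor k/2\rfloor$ vertices. For this
graph $\ell\ge\epsilon k/64\ge\alpha k$, so the claims follow from
Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower}.

If $k<k_0$, then $\alpha k<1$, and we take the $m$ clauses
$z_1,\ \bar z_1\lor z_2,\ \dots,\ \bar z_{m-2}\lor z_{m-1},\ \bar z_{m-1}$.
Resolution refutes them in size $2m-1$ and width at most $2$, and
$-1=\sum_Ch_C$ is an SOS refutation of degree $1$. Every proper subset of the
clauses is satisfiable. So any SOS refutation uses them all, and has size at least
$m$ and degree at least $1$.
\end{proof}

Theorem~4.12 of~\cite{LN15} asks, for $k\le m/(4\log m)$, for $O(km^2)$ clauses,
$O(km)$ variables, resolution size $k^{O(k)}m^k$ and width $2k+1$, and SOS size
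$\Omega\bigl(m^{\alpha_0k}/(4k\log m)^k\bigr)$ for some constant $\alpha_0>0$. All
of this follows from Theorem~\ref{thm:main}, since $3\le4k\log m$. To obtain
Theorem~\ref{thm:informal}, take $k=d$ and $m=\lceil n/d\rceil\ge n^{1-\delta}$.
Then $km\le2n$, and the size is at least
$\bigl(n^{\alpha(1-\delta)}/3\bigr)^d=n^{\Omega(d)}$.

Two variants come at no extra cost. The first is a $3$-CNF version, as is also
discussed in~\cite{LN15}. Add variables $w_{v,i}$ and clauses
$N_{v,i}\lor w_{v,i}$, and replace each clause $N_{u,i}\lor N_{v,j}$ by
$\bar w_{u,i}\lor\bar w_{v,j}$. Each old clause can be recovered in two resolution
steps. In the lower bound, let $w_{v,i}$ say that $p_v=i$, which is again an
interval condition. The proof of Theorem~\ref{thm:lower} then applies unchanged,
provided that monomials contain no literals $\bar w_{v,i}$, as is the case in the
setting of~\cite{LN15}.

Second, one may prefer to encode a clause $C$ by the equation $M_C=0$ and to allow
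terms $gM_C$, with arbitrary polynomials $g$, in~\eqref{eq:sos}. The size bound
holds here too if the monomials of $g$ are counted. This is because
$4gM_C=(1+g)^2M_C+(1-g)^2(-M_C)$, and both $M_C|_t$ and $-M_C|_t$ are locally
valid.

\section{Concluding Remarks}\label{sec:conclusion}

The passage from degree to size in Theorem~\ref{thm:lower} loses only the factor
$3^k$. As a result, Theorem~\ref{thm:main} gives size $(n/d)^{\Omega(d)}$ for all
$d$ up to a small constant times $n$. Throughout this range, that matches the
number of monomials of degree $O(d)$ up to the constant in the exponent. We have
not tried to optimize this constant, and it would be interesting to know how large
it can be for formulas of constant width.

\end{document}
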